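# A short proof of the stability of periodic barcodes, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner and Heiss introduced the periodic 0-th barcode of a periodic filtration and proved that it is stable in the alternating 1-Wasserstein distance. We prove this theorem by writing the barcode as one finite sum and comparing two such sums, first in the edge values and then in the vertex values. The resulting Lipschitz constant is sharp, and it involves only the multiplicities of the two filters being compared and that of a single vertex. We also correct the explicit constant in the original statement, which fails for lattices of large scale.

## 1. The known result and what is new

Let $\Lambda=U\mathbb Z^d$ be a lattice in $\mathbb R^d$, $d\ge1$, and let $F,G$ be $\Lambda$-periodic filters on a nonempty $\Lambda$-periodic complex $K$. Let $m$ be the number of edges of $K/\Lambda$, and $D$ the largest absolute entry of their shift vectors. Section 2 recalls the definitions. The stability theorem for periodic barcodes [EH, Theorem 5.6] states that

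$$
W_1^\pm\big(B(F),B(G)\big)\le 2(d+1)\,\mu_0\,\|F-G\|_1,
\qquad \mu_0=\big(d^{2.5}Dm\,\|U^{-1}\|\big)^d. \tag{1}
$$

Here $\|F-G\|_1$ is the sum of $|F-G|$ over the cells of $K/\Lambda$, and $\|U^{-1}\|$ is the operator norm. The number $\mu_0$ enters the statement as an upper bound on the multiplicities of components.

The proof in [EH] is the only one I know. It follows the strategy of Skraba and Turner [ST] and of Cohen-Steiner, Edelsbrunner and Morozov [CEM]. It cuts the straight-line homotopy from $F$ to $G$ into pieces on which the cells have a common order. On each piece it builds the merge tree of an auxiliary index filter, retains empty epochs, matches bars, and charges the cost to three types of critical events. The pieces are joined using independence of tie-breaking and a triangle inequality for $W_1^\pm$. The constant $\mu_0$ comes from a lattice basis algorithm of Klein and Reuter [KR].

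We prove a stronger statement directly. Write $\|\cdot\|_V$ and $\|\cdot\|_E$ for the $\ell_1$-norms over the vertices and over the edges of $K/\Lambda$.

**Theorem 1.** *Let $\mu$ be the largest multiplicity of a single vertex or of a component of a sublevel graph of $F$ or $G$. Then*

$$
W_1^\pm\big(B(F),B(G)\big)\le(2d+1)\mu\,\|F-G\|_V+3\mu\,\|F-G\|_E\le(2d+1)\mu\,\|F-G\|_1 .
$$

**Corollary 2.**

*(a) In all cases, $\mu\le\max\{\sqrt d\,Dm,\ \|U^{-1}\|\}^d$.*

*(b) Inequality (1) holds, with $2d+1$ in place of $2(d+1)$, whenever $\mu_0$ does bound the multiplicities of the sublevel components of $F$ and $G$. This is so if $D\ge1$ and $\|U^{-1}\|\ge d^{-2}$.*

Some proviso in (b) is necessary, since Section 6 gives a counterexample to (1) in every dimension. The last inequality in the proof of [EH, Lemma 5.5] tacitly assumes $D\ge1$ and $\|U^{-1}\|\ge1$. Thus (b) covers every case in which the original argument is valid, and (a) supplies a constant that is always valid.

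The new ingredient is formula (2) below. It makes sense for functions that are not filters, so edge values and vertex values can be changed independently. This removes the common ordering of cells, the index filter, the empty epochs, the tie-breaking and the classification of events. Hadamard's inequality replaces the lattice basis algorithm. The count of three terms per edge and the telescoping of multiplicities have counterparts in [EH].

The homotopy proof must bound the multiplicities of all intermediate filters, whereas Theorem 1 needs only those of $F$ and $G$. We use no result of [EH], [ST], [CEM] or [KR]. The only theorems quoted are Hadamard's inequality and the decomposition of a flow into paths and cycles.

## 2. Definitions

These are the definitions of [EH], in vector notation.

**Filters.** The complex $K\subseteq\mathbb R^d$ is locally finite and invariant under translation by $\Lambda$. A periodic filter is a $\Lambda$-invariant real function on its cells with $F(\sigma)\le F(\tau)$ whenever $\sigma$ is a face of $\tau$. Only vertices and edges affect components. We therefore work in the finite graph $(V,E)$ of $K/\Lambda$, which may have loops and parallel edges. The *sublevel graph* at $t$ consists of the vertices and edges of value at most $t$. Components are always regarded as subgraphs, not just as vertex sets.

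Lift each $v\in V$ to the vertex $\tilde v$ in the unit cell $U[0,1)^d$. An oriented edge from $u$ to $v$ lifts to an edge from $\tilde u$ to $\tilde v+Uz$. The vector $z\in\mathbb Z^d$ is its *shift vector*. If there are no edges, put $D=0$.

**Weights.** Let $C$ be a connected subgraph of $(V,E)$. The components of its preimage in $K$, called its *shadows*, are translates of one another. Their common stabilizer is the *periodicity lattice* $\Lambda_C\subseteq\Lambda$. The *rank* of $C$ is the rank $p$ of $\Lambda_C$, and its *multiplicity* is the ratio of unit cell volumes

$$
a(C)=\operatorname{vol}_p\Lambda_C\,/\operatorname{vol}_d\Lambda .
$$

A single vertex has rank $0$ and multiplicity $1/\operatorname{vol}_d\Lambda$. The *weight* $w(C)\in\mathbb R^{d+1}$ has coordinates indexed by $0,\dots,d$, with $a(C)$ in coordinate $p$ and zeros elsewhere. It encodes the shadow monomial of [EH].

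If $C\subseteq C'$, a translation in $\Lambda$ that preserves a shadow of $C$ also preserves the shadow of $C'$ containing it. Hence $\Lambda_C\subseteq\Lambda_{C'}$, and we obtain:

> **(M)** As $C$ grows, its rank cannot decrease. While the rank stays the same, its multiplicity cannot increase.

**Barcodes.** A *bar* is an interval $[b,t)$ with $b\in\mathbb R$ and $t\in\mathbb R\cup\{\infty\}$. A *barcode* is a finite formal sum of bars with coefficients in $\mathbb R^{d+1}$. The empty bar, which occurs when $t\le b$, counts as $0$.

The merge tree of $F$ has one point at height $t$ for each component of the sublevel graph at $t$. The elder rule cuts it into paths called *beams*, so that the beam through $C$ starts at height

$$F(C):=\min\{F(v): v\text{ a vertex of }C\}.$$

An *epoch* is a maximal part of a beam on which the weight is constant. An epoch with heights $[s,t)$ and weight $w$, on a beam starting at $b$, contributes

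$$w\,\big([b,t)-[b,s)\big).$$

The *periodic barcode* $B(F)$ is the sum of these contributions. Its coordinate $p$ is the $(d-p)$-ary barcode of [EH].

**Distance.** For barcodes $\alpha,\beta$ with nonnegative scalar coefficients, $W_1(\alpha,\beta)$ is the least cost of a transport plan from $\alpha$ to $\beta$. Sending a unit of mass from $[b,t)$ to $[b',t')$ costs $|b-b'|+|t-t'|$, where $|\infty-\infty|=0$. Deleting or creating a unit at $[b,t)$ costs $t-b$. For real coefficients,

$$
W_1^\pm(\xi,\eta)=W_1(\xi^++\eta^-,\ \xi^-+\eta^+),
$$

where the superscripts denote positive and negative parts. For coefficients in $\mathbb R^{d+1}$, add the distances of the $d+1$ coordinates.

## 3. Two lemmas

A *move* is an expression $c\,(I-J)$, where $c\in\mathbb R^{d+1}$ and $I,J$ are bars, possibly empty. Its *cost* is $\|c\|_1\,|I\triangle J|$, where $|I\triangle J|$ is the length of the symmetric difference.

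The first lemma is the standard fact that intermediate stops do not make transport cheaper. See [BE, OS] for the theory of signed diagrams, and [CZCG] for the symmetric difference as a distance between bars.

**Lemma 3.** *If $\xi-\eta$ is a finite sum of moves, then $W_1^\pm(\xi,\eta)$ is at most their total cost.*

*Proof.* Work in one coordinate. Exchanging $I$ and $J$ if necessary, read each move as a flow of size $c\ge0$ from node $I$ to node $J$. The net outflow at a nonempty bar is its coefficient in $\xi-\eta$.

Every nonnegative flow on a finite directed graph is a sum of flows along cycles and along paths from nodes of positive net outflow to nodes of negative net outflow [AMO, Theorem 3.5]. Discard the cycles and replace each path by a single arc. The cost does not increase, because $|I\triangle J|$ satisfies the triangle inequality.

Carry out each remaining arc $I\to J$ directly if $I$ and $J$ intersect, and otherwise by deleting $I$ and creating $J$. Either way the cost per unit is $|I\triangle J|$. This is a transport plan from $(\xi-\eta)^+$ to $(\xi-\eta)^-$. The barcodes $\xi^++\eta^-$ and $\xi^-+\eta^+$ exceed these two by the same nonnegative barcode, which we leave in place. ∎

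Let $t_1<\dots<t_N$ be the values of $F$ and $G$ on $V\cup E$. Choose a real $t_0<t_1$ and put $t_{N+1}=\infty$.

Let $H:V\cup E\to\{t_1,\dots,t_N\}$ be any function, not necessarily a filter. Let $\mathcal C_j(H)$ be the set of components of the graph formed by **all** vertices and the edges $e$ with $H(e)\le t_j$. Write $H(C)$ for the least value of $H$ on the vertices of $C$, and define

$$
S(H)=\sum_{j=0}^N\ \sum_{C\in\mathcal C_j(H)} w(C)\,\Big([H(C),t_{j+1})-[H(C),t_j)\Big). \tag{2}
$$

The edge values determine only which terms occur. The vertex values determine only the left endpoints.

**Lemma 4.** *If $H$ is a filter, then each member of $\mathcal C_j(H)$ is a sublevel component or a single vertex, and $S(H)=B(H)$.*

*Proof.* The set $\mathcal C_j(H)$ consists of the components of the sublevel graph at $t_j$, together with the vertices of value at least $t_{j+1}$, which are isolated. For these vertices, both bars in (2) are empty. The other pairs $(j,C)$ correspond bijectively to the segments of beams over the intervals $[t_j,t_{j+1})$. Along an epoch, $w(C)$ and $H(C)$ are constant, so its terms telescope to its contribution to $B(H)$. ∎

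## 4. Proof of Theorem 1

Let $H$ agree with $F$ on vertices and with $G$ on edges. By Lemma 4,

$$B(F)-B(G)=\big(S(F)-S(H)\big)+\big(S(H)-S(G)\big),$$

and $\|w(C)\|_1\le\mu$ for every $C$ in $\mathcal C_j(F)$ or $\mathcal C_j(G)$. We write each of the two differences as a sum of moves.

**Edges.** Let $k_j$ be the number of edges $e$ for which exactly one of $F(e),G(e)$ is at most $t_j$. Note that $k_N=0$. Adding an edge to a graph replaces at most two components by one. So adding or deleting an edge changes the set of components by at most three elements, and

$$\#\big(\mathcal C_j(F)\,\triangle\,\mathcal C_j(G)\big)\le3k_j.$$

In $S(F)-S(H)$, the terms of components common to $\mathcal C_j(F)$ and $\mathcal C_j(H)=\mathcal C_j(G)$ cancel. Each remaining term is itself a move, of cost at most $\mu(t_{j+1}-t_j)$. The total cost is at most

$$
3\mu\sum_{j<N}k_j\,(t_{j+1}-t_j)=3\mu\,\|F-G\|_E .
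$$

**Vertices.** Pass from $H$ to $G$ in steps, each of which changes the value of one vertex to the adjacent value in $t_1,\dots,t_N$, in the direction of its target. The step lengths add up to $\|F-G\|_V$. The sets $\mathcal C_j=\mathcal C_j(G)$ stay fixed throughout.

Consider a step in which the value $b$ of a vertex $v$ changes between $t_i$ and $t_{i+1}$. Let $C_j\in\mathcal C_j$ be the component containing $v$, so that

$$\{v\}=C_0\subseteq C_1\subseteq\dots\subseteq C_N.$$

The minimum on $C_j$ changes exactly when all other vertices of $C_j$ have values greater than $t_i$. In that case the minimum is $b$, both before and after the step. Since the $C_j$ are nested, this happens for an initial range $j=0,\dots,k$.

Put $w_j=w(C_j)$ for $j\le k$, and $w_{k+1}=0$. Since $[b,t_0)$ is empty, the affected terms of (2) add up to

$$
\sum_{j=0}^k w_j\big([b,t_{j+1})-[b,t_j)\big)=\sum_{j=0}^k(w_j-w_{j+1})\,[b,t_{j+1}).
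$$

The step therefore changes $S$ by a sum of moves of total cost at most

$$(t_{i+1}-t_i)\sum_{j=0}^k\|w_j-w_{j+1}\|_1 .$$

By (M), each coordinate of the sequence $w_0,\dots,w_{k+1}$ is nonincreasing from its first nonzero entry on. Its entries lie in $[0,\mu]$, so its total variation is at most $2\mu$. Coordinate $0$ is already nonzero in $w_0$, so its total variation is at most $\mu$. The last sum is thus at most $(2d+1)\mu$, and all steps together cost at most $(2d+1)\mu\,\|F-G\|_V$.

Lemma 3 now gives the first inequality of the theorem. The second follows from $3\le2d+1$. ∎

## 5. Proof of Corollary 2

Let $C$ be a connected subgraph of rank $p$. We use the determinant estimate of [EH], but we do not need a basis of $\Lambda_C$: any $p$ independent vectors in it will do.

By lifting walks to $K$, the elements of $\Lambda_C$ are the vectors $Uz$, where $z$ is the sum of the shift vectors along a closed walk in $C$. Closed walks decompose into cycles and back-and-forth traversals of edges, so the cycles generate $\Lambda_C$. Choose $p$ cycles whose sums $z_1,\dots,z_p$ are linearly independent. A cycle has at most $m$ edges, so $\|z_i\|_2\le\sqrt d\,Dm$.

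The vectors $Uz_i$ generate a sublattice of finite index in $\Lambda_C$, whose unit cell has volume at least $\operatorname{vol}_p\Lambda_C$. Let $y_{p+1},\dots,y_d$ be an orthonormal basis of their orthogonal complement. Hadamard's inequality bounds the absolute value of a determinant by the product of the lengths of its columns. Hence

$$
\begin{aligned}
a(C)&\le\frac{|\det(Uz_1,\dots,Uz_p,y_{p+1},\dots,y_d)|}{|\det U|}\\
&=|\det(z_1,\dots,z_p,U^{-1}y_{p+1},\dots,U^{-1}y_d)|
\le(\sqrt d\,Dm)^p\,\|U^{-1}\|^{d-p},
\end{aligned}
$$

with $0^0=1$. This proves (a).

For (b), suppose that $\mu_0$ bounds the multiplicities of the sublevel components of $F$ and $G$. Then $\mu_0>0$, so $Dm\ge1$. By the case $p=0$ above, a single vertex has multiplicity at most $\|U^{-1}\|^d\le\mu_0$. Thus $\mu\le\mu_0$, and Theorem 1 gives the claimed inequality.

Finally, if $D\ge1$ and $\|U^{-1}\|\ge d^{-2}$, then both $\sqrt d\,Dm$ and $\|U^{-1}\|$ are at most $d^{2.5}Dm\|U^{-1}\|$. So $\mu\le\mu_0$ by (a). ∎

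## 6. Sharpness, and the need for the proviso

**The cubical grid.** Let $K$ be the grid graph on $\Lambda=L\mathbb Z^d$, with $U$ equal to $L$ times the identity. The quotient has one vertex and $d$ loops, so $D=1$ and $m=d$. Give the $p$-th loop the value $s_p=p+1$, and put $s_{d+1}=\infty$. Give the vertex the value $b=0$ in $F$ and $b=1$ in $G$. Then $\|F-G\|_1=1$.

Coordinate $0$ of the barcode is $L^{-d}[b,s_1)$, and coordinate $p\ge1$ is

$$L^{p-d}\big([b,s_{p+1})-[b,s_p)\big).$$

In each coordinate, the two nonnegative barcodes in the definition of $W_1^\pm$ have no bar in common, and all finite endpoints are integers. So every unit of mass costs at least $1$ to send or delete. Moving the left endpoints achieves this cost. Hence

$$
W_1^\pm\big(B(F),B(G)\big)=L^{-d}+2\sum_{p=1}^dL^{p-d}.
$$

For $L=1$, we have $\mu=1$ and the distance is $2d+1$. So the factor $2d+1$ is optimal for every $d$.

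As $L\to\infty$, the distance stays above $2$, while the right side of (1) is $2(d+1)(d^{3.5}/L)^d$, which tends to $0$. So (1) fails without a proviso. For example, with $d=1$ and $L=2$ it reads $5/2\le2$.

**The edge factor.** Let $d\ge3$ and $\Lambda=\mathbb Z^d$. Take two vertices in the quotient, at the origin and at half the third unit vector. Give the first a loop in the first coordinate direction, and the second a loop in the second. Assign the value $0$ to these four cells, and the value $s>0$ to the segment joining the two vertices.

The barcode is $2[0,s)$ in coordinate $1$ and $[0,\infty)-[0,s)$ in coordinate $2$. We have $\mu=1$, and the barcodes for $s=1$ and $s=2$ are at distance $3$. So the factor $3$ is optimal for $d\ge3$.

## 7. Independence of the lattice

Formula (2) also gives the invariance of the barcode [EH, Corollary 5.4], without the splintering relation between merge trees used there. The count below is essentially that of [EH, Lemma 4.5].

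**Proposition 5.** *Replacing $\Lambda$ by a sublattice $\Lambda'$ of finite index does not change $B(F)$.*

*Proof.* Fix a term $(j,C)$ of (2). The components above $C$ in $K/\Lambda'$ correspond to the $\Lambda'$-orbits of shadows of $C$, so there are $q=[\Lambda:\Lambda'+\Lambda_C]$ of them. Each has minimum value $F(C)$. Each has periodicity lattice $\Lambda'\cap\Lambda_C$, whose index in $\Lambda_C$ is $[\Lambda'+\Lambda_C:\Lambda']$. Its weight is therefore

$$w(C)\,\frac{[\Lambda'+\Lambda_C:\Lambda']}{[\Lambda:\Lambda']}=\frac{w(C)}q .$$

The $q$ new terms add up to the old one. ∎
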